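# BEST CONSTANTS IN THE KHINCHIN INEQUALITY FOR GAUSSIAN POLYNOMIALS

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $G$ be a standard Gaussian vector in $\mathbb R^n$, and let $P$ be a polynomial of degree at most $d$. For a random variable $Y$ put $\|Y\|_p=(E|Y|^p)^{1/p}$ if $p\ne0$, and $\|Y\|_0=\exp E\log|Y|$. The Khinchin inequality for polynomials states that
$$\|P(G)\|_q\le C\,\|P(G)\|_p,\qquad -1/d<p<q,\tag{1}$$
with $C$ independent of $n$ and $P$. For $p>0$ it follows from hypercontractivity [J]. For $p\le0$ it is an anti-concentration estimate. Bobkov and Götze [BG] treated the geometric mean in one variable. Dimension-free estimates were obtained by Bourgain [Bou], Bobkov [Bob], Carbery and Wright [CW], and Nazarov, Sodin and Volberg [NSV]. These estimates hold for general convex bodies or log-concave measures, and they do not give the best Gaussian constant.

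Best constants are known for norms of centred Gaussian vectors, by Latała and Oleszkiewicz [LO]. The recent preprint [X] gives sharp moment comparisons within a Wiener chaos of fixed order. The analogous problem on the discrete cube is discussed in [IT]. To our knowledge, the best constant in (1) for general polynomials in several variables has remained open.

In this paper we compute it for all $n,d,q$ when $p\le0$, and we show that for $p>0$ it equals the best constant in one variable. We work in the Lelong class
$$\mathcal L=\{u \text{ plurisubharmonic on }\mathbb C^n : u\not\equiv-\infty,\ u(z)\le\log^+|z|+O(1)\},$$
which contains $\frac1d\log|P|$. In this class, (1) with $p<0$ becomes an exponential integrability estimate of the kind which defines Tian's $\alpha$-invariant [T1].

Let $g$ be a standard Gaussian variable, and let $\gamma$ be Euler's constant. For $p>-1$ put $\kappa_p=\|g\|_p$, so that
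$$\kappa_p=\sqrt2\left(\frac{\Gamma(\frac{p+1}2)}{\sqrt\pi}\right)^{1/p}\quad(p\neq 0),\qquad \kappa_0=(2e^{\gamma})^{-1/2}.$$
Put $\psi_p(t)=t^p$ for $p\neq0$, and $\psi_0(t)=\log t$. For integrable random variables we write $X\prec Y$ if $E\Phi(X)\le E\Phi(Y)$ for every convex function $\Phi$. Our main result is the following.

**Theorem 1.** *Let $u\in\mathcal L$, $F=e^{u(G)}$ and $-1<p\le0$. Then $0<\|F\|_p<\infty$. If a constant is added to $u$ so that $\|F\|_p=\kappa_p$, then*
$$\psi_p(F)\prec\psi_p(|g|).\tag{2}$$
*In particular $u(G)-Eu(G)\prec\log|g|-E\log|g|$. Moreover, for every $q>p$,*
$$\frac{\|F\|_q}{\|F\|_p}\le\frac{\kappa_q}{\kappa_p}.\tag{3}$$
*Equality holds in (3) if and only if $u=\log|\ell|$ almost everywhere on $\mathbb R^n$ for some nonzero real linear form $\ell$.*

**Corollary 1.** *Let $P\ne0$ be a polynomial on $\mathbb R^n$ of degree at most $d$, $d\ge1$, with coefficients in a Banach space whose norm is denoted by $|\cdot|$.*

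*(a) For $-1/d<p\le0$ and $q>p$,*
$$\|P(G)\|_q\le\left(\frac{\kappa_{dq}}{\kappa_{dp}}\right)^d\|P(G)\|_p .$$
*Equality holds if and only if $P=\ell^d\,w$, where $\ell$ is a real linear form and $w$ is a vector.*

*(b) $\operatorname{Var}\log|P(G)|\le\pi^2d^2/8$, with equality for $P=x_1^d$.*

*(c) For $q\ge0$ and $\varepsilon>0$,*
$$\Pr\big(|P(G)|\le\varepsilon\|P(G)\|_q\big)\le e\sqrt{2/\pi}\;\kappa_{dq}\,\varepsilon^{1/d}.$$

For example, the best constant in $\|P(G)\|_2\le C\|P(G)\|_0$ is $\sqrt{(2d-1)!!}\,(2e^\gamma)^{d/2}$. The polynomial $x_1^d$ shows that the constant in (c) is within a factor $e$ of the best one, for every $d$ and $q$. For $q=2$ we have $\kappa_{2d}\le\sqrt d$, whereas the constant in [CW] is of order $d$.

We also obtain the optimal form of Tian's inequality on the real points of projective space. Let $\omega$ be the Fubini–Study form, normalized so that $\varphi$ is $\omega$-psh exactly when $\log|z|+\varphi([z])$ is psh. Let $\sigma$ be the uniform probability measure on the real sphere $S^{n-1}$.

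**Corollary 2.** *Let $\varphi\not\equiv-\infty$ be $\omega$-psh on $\mathbb{CP}^{n-1}$. For $-1<p\le0$ and $q>p$,*
$$\frac{\|e^\varphi\|_{L^q(\sigma)}}{\|e^\varphi\|_{L^p(\sigma)}}\le\frac{\|x_1\|_{L^q(\sigma)}}{\|x_1\|_{L^p(\sigma)}}.$$
*In particular, for $0<\alpha<1$, the integral $\int e^{-\alpha(\varphi-\int\varphi\, d\sigma)}d\sigma$ is largest for $\varphi=\log(|z_1|/|z|)$.*

The restriction $p\le0$ cannot be relaxed. For $0<p<q$ define
$$C_d(p,q)=\max\left\{\frac{\|R(g)\|_q}{\|R(g)\|_p}\ :\ R\in\mathbb C[t],\ R\ne0,\ \deg R\le d\right\}.$$
We shall prove:

**Theorem 2.** *Let $0<p<q$.*

*(a) For every $n$, the best constant in (1) for complex polynomials of degree at most $d$ is $C_d(p,q)$. The same holds with real coefficients on both sides.*

*(b) If $p\le2\le q$, the maximum is attained by a real polynomial with only real zeros.*

*(c) $C_1(p,q)=\kappa_q/\kappa_p$, but $C_d(p,q)>(\kappa_{dq}/\kappa_{dp})^d$ for every $d\ge2$.*

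Thus for $p>0$ the problem is reduced to a maximization over $d+1$ coefficients. We do not obtain a closed formula for this maximum when $d\geq2$.

The proofs of (1) in [Bob, CW, NSV] use the localization method of Lovász and Simonovits [LS], whose needles are arbitrary log-concave measures. This cannot give Theorem 1, since the logarithm of an exponential variable has variance $\pi^2/6>\pi^2/8$. We use needles which are exactly Gaussian. On a needle, a positive polynomial splits into quadratic factors. For $p<0$, Feynman's parameter formula then writes its $p$-th power as a mixture of powers of single quadratics. General functions in $\mathcal L$ are reached by Bergman kernel approximation.

## §2. Polynomial approximation and Gaussian needles

This section contains the two reductions which we need. The first rests on the following known results.

**Theorem 2.1.** *(i) ([D, BK]) Every $\omega$-psh function on $\mathbb{CP}^n$ is the decreasing limit of smooth strictly $\omega$-psh functions.*

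*(ii) ([T2, Z]; in this form [S, Corollary 2.1]) Let $\varphi$ be smooth and strictly $\omega$-psh. For each $m$ there are finitely many sections $s_{m,i}$ of $\mathcal O(m)$ such that*
$$\frac1{2m}\log\sum_i|s_{m,i}|^2_{FS}\longrightarrow\varphi\quad\text{uniformly on }\mathbb{CP}^n.$$

The map $u\mapsto u-\frac12\log(1+|z|^2)$ identifies $\mathcal L$ with the $\omega$-psh functions on $\mathbb{CP}^n$ which are not identically $-\infty$. Sections of $\mathcal O(m)$ are polynomials $P_{m,i}$ of degree at most $m$. The restriction of $\sum_i|P_{m,i}|^2$ to $\mathbb R^n$ is a real polynomial of degree at most $2m$. Hence we have:

**Corollary 2.1.** *Every $u\in\mathcal L$ is the decreasing limit of continuous functions $u_j\in\mathcal L$ with the following property. On $\mathbb R^n$, each $u_j$ is bounded below and is a uniform limit of functions $\frac1{2m}\log S_m$, where $S_m$ is a real polynomial of degree at most $2m$ and $\inf_{\mathbb R^n}S_m>0$.*

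The second reduction is a localization lemma. Its mechanism comes from Eldan's stochastic localization [E]. The idea of localizing only in directions which preserve a constraint, until the rank drops, is due to Klartag [K] for complex Gaussian measures and to Eldan, Koehler and Zeitouni [EKZ] for Ising measures. We give a direct variational proof of the version used here.

**Lemma 2.1.** *Let $f,h:\mathbb R^n\to\mathbb R$ be continuous functions of at most polynomial growth, with $Ef(G)=0$ and $Eh(G)>0$. Then there exist $a,v\in\mathbb R^n$, possibly with $v=0$, such that*
$$Ef(a+gv)=0,\qquad Eh(a+gv)>0.$$

**Proof.** For $a\in\mathbb R^n$ and a positive semidefinite matrix $\Sigma$, write $\hat f(a,\Sigma)=Ef(a+\Sigma^{1/2}G)$, and likewise for other functions. This is continuous in $(a,\Sigma)$.

Choose $k\ge2$ with $h(x)=o(|x|^{2k})$ at infinity. Choose $\delta,\varepsilon>0$ so small that $h_1=h-\delta|x|^{2k}$ satisfies
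$$\eta:=Eh_1(G)-\varepsilon n>0.$$
There is a constant $C$ with $h_1(x)\le C-|x|^2$, so $\hat h_1(a,\Sigma)\le C-|a|^2-\operatorname{tr}\Sigma$. For $K>0$ put
$$W_K(a,\Sigma)=\hat h_1(a,\Sigma)-\varepsilon\operatorname{tr}\Sigma-K\hat f(a,\Sigma)^2 .$$
We have $W_K(0,I)=\eta$. Hence $W_K$ attains its maximum at a point $(a_K,\Sigma_K)$ of the compact set $\{|a|^2+\operatorname{tr}\Sigma\le C\}$.

We claim that $\Sigma_K$ has rank at most one. Suppose that its rank is $r\ge2$. Write $\Sigma_K=AA^T$ with $A:\mathbb R^r\to\mathbb R^n$ injective. Let $X=a_K+AZ$, where $Z$ is standard Gaussian in $\mathbb R^r$. Since $r\geq 2$, there is a unit vector $\xi\in\mathbb R^r$ such that
$$E\big[f(X)\langle Z,\xi\rangle\big]=0 .$$
For $0<t<1$ let $Y=\sqrt t\,\langle Z,\xi\rangle+\sqrt{1-t}\,g$, with $g$ independent of $Z$. Given $Y$, the vector $X$ is Gaussian with mean and covariance
$$a(t)=a_K+\sqrt t\,Yb,\qquad \Sigma(t)=\Sigma_K-t\,bb^T,\qquad\text{where } b=A\xi\ne0 .$$
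In particular $E\hat h_1(a(t),\Sigma(t))=\hat h_1(a_K,\Sigma_K)$.

Expand $E[f(X)\mid\langle Z,\xi\rangle]=\sum_jc_jH_j(\langle Z,\xi\rangle)$ in orthonormal Hermite polynomials. Then $c_0=\hat f(a_K,\Sigma_K)$, and $c_1=0$ by the choice of $\xi$. Mehler's formula gives
$$\hat f(a(t),\Sigma(t))=E[f(X)\mid Y]=\sum_jc_jt^{j/2}H_j(Y).$$
It follows that $E\hat f(a(t),\Sigma(t))^2\le c_0^2+t^2Ef(X)^2$. Therefore
$$EW_K(a(t),\Sigma(t))\ge W_K(a_K,\Sigma_K)+\varepsilon t|b|^2-Kt^2Ef(X)^2 .$$
For small $t$ this exceeds the maximum of $W_K$, which proves the claim.

Since $W_K(a_K,\Sigma_K)\ge\eta$, we have
$$K\hat f(a_K,\Sigma_K)^2\le C,\qquad \hat h(a_K,\Sigma_K)\ge\eta .$$
Let $K\to\infty$ along a sequence for which $(a_K,\Sigma_K)$ converges. The limit has the form $(a,vv^T)$, and at this point $\hat f=0$ and $\hat h\ge\eta$. ∎

## §3. Proof of Theorem 1

We begin with three elementary remarks on the relation $X\prec Y$.

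First, it is enough to test it on Lipschitz convex functions. Indeed, a convex function on an open interval is an increasing limit of maxima of finitely many affine functions.

Second, the family of all $X$ with $X\prec Y$ is uniformly integrable, because $E(|X|-t)_+\le E(|Y|-t)_+$ for $t\geq0$.

Third, suppose that $X\prec Y$ and $E\Phi(X)=E\Phi(Y)<\infty$, where $\Phi''>0$ on an open interval containing the values of $X$ and $Y$. Then $X$ and $Y$ have the same law. This follows from
$$E\Phi(Y)-E\Phi(X)=\int\Phi''(t)\,\big[E(Y-t)_+-E(X-t)_+\big]\,dt,$$
since the bracket is continuous and nonnegative.

The first lemma treats a single linear factor. It holds for positive exponents as well.

**Lemma 3.1.** *Let $z\in\mathbb C$ and $p>-1$, and choose $\lambda>0$ with $\lambda\|g-z\|_p=\kappa_p$. Then*
$$\psi_p(\lambda|g-z|)\prec\psi_p(|g|).$$
*Moreover $E\log|g-z|>E\log|g|$ if $z\ne0$.*

**Proof.** Let $T_z$ be the continuous increasing function on $(0,\infty)$ for which $T_z(|g|)$ has the law of $|g-z|$. We first show that $T_z(x)/x$ is nonincreasing.

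Let $z=a$ be real, and let $\mu>0$. The ratio of the density of $\mu|g-a|$ to that of $|g|$ is
$$c\,e^{\beta y^2}\cosh(ay/\mu),\qquad y>0,$$
for some $c>0$ and $\beta\in\mathbb R$. Its logarithm is a concave function of $y^2$. Hence the derivative of
$$\Delta(y)=\Pr(\mu|g-a|\le y)-\Pr(|g|\le y)$$
is positive on an interval, possibly empty, and nonpositive elsewhere. As $\Delta(0)=\Delta(\infty)=0$, there are no points $y_1<y_2$ with $\Delta(y_1)>0>\Delta(y_2)$. Now $\Delta(y)$ has the sign of $y-\mu T_a(y)$. So there are no points $y_1<y_2$ with
$$T_a(y_1)/y_1<1/\mu<T_a(y_2)/y_2 .$$
Since $\mu$ is arbitrary, $T_a(x)/x$ is nonincreasing. For $z=a+ib$ we have $T_z=(T_a^2+b^2)^{1/2}$, and the same conclusion follows.

We now use the single crossing argument of [KN]. Put $A(x)=\psi_p(x)$ and $B(x)=\psi_p(\lambda T_z(x))$. Then $EA(|g|)=EB(|g|)$, so $\lambda T_z(x_0)=x_0$ for some $x_0>0$. We have $\lambda T_z(x)\ge x$ for $x<x_0$, and $\lambda T_z(x)\le x$ for $x>x_0$. Whether $\psi_p$ is increasing or decreasing, it follows that
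$$\big(B(x)-B(x_0)\big)\big(A(x)-B(x)\big)\ge0 .$$
Let $\Phi$ be Lipschitz and convex, with right derivative $\Phi'$. Since $B$ is strictly monotone and $\Phi'$ is nondecreasing,
$$\Phi(A)-\Phi(B)\ge\Phi'(B)(A-B)\ge\Phi'(B(x_0))(A-B).$$
Taking expectations proves the first assertion.

If $z\ne0$, then $\Pr(|g-z|\le y)<\Pr(|g|\le y)$ for all $y>0$. This gives the second assertion. ∎

The next lemma is the step which requires $p\le0$. For $p=0$ it uses factorization as in [BG].

**Lemma 3.2.** *Let $S$ be a polynomial of degree at most $2m$ which is positive on $\mathbb R$, and let $F=S(g)^{1/2m}$. If $-1<p\le0$ and $\|F\|_p=\kappa_p$, then $\psi_p(F)\prec\psi_p(|g|)$.*

**Proof.** Let $\mathcal Q$ be the convex cone of polynomials of degree at most two which are positive on $\mathbb R$. An element $Q\in\mathcal Q$ is either constant or of the form $c|x-z|^2$. Put
$$X_Q=\psi_p\big(\kappa_p\,Q(g)^{1/2}/\|Q(g)^{1/2}\|_p\big).$$
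Then $X_Q\prec\psi_p(|g|)$. This follows from Lemma 3.1, or from Jensen's inequality if $Q$ is constant. By Jensen's inequality again, it suffices to write $\psi_p(F)$ as an average of the variables $X_Q$ with respect to a probability measure on $\mathcal Q$.

Factor $S=Q_1\cdots Q_m$ with $Q_j\in\mathcal Q$. If $p=0$, then
$$\log F=\frac1m\sum_jX_{Q_j},$$
because the two sides differ by a constant and have the same mean.

Let $p<0$, and put $\beta=-p/2m>0$. Multiply the identities
$$\Gamma(\beta)\,Q_j^{-\beta}=\int_0^\infty s_j^{\beta-1}e^{-s_jQ_j}\,ds_j .$$
Substitute $s=r\tau$, with $r>0$ and $\tau$ in the simplex $\{\tau_j\ge0,\ \sum\tau_j=1\}$, and integrate in $r$. We obtain Feynman's formula
$$S^{p/2m}=\prod_jQ_j^{-\beta}=\int Q_\tau^{\,p/2}\,d\pi(\tau),\qquad Q_\tau=\sum_j\tau_jQ_j\in\mathcal Q,$$
where $\pi$ is the Dirichlet distribution with parameters $(\beta,\dots,\beta)$. Hence
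$$F^p=\int X_{Q_\tau}\,d\nu(\tau),\qquad d\nu(\tau)=\kappa_p^{-p}\,E\big[Q_\tau(g)^{p/2}\big]\,d\pi(\tau).$$
The total mass of $\nu$ is $\kappa_p^{-p}EF^p=1$. ∎

**Proof of the theorem.** We prove (2) in three steps. Throughout, $\Phi$ is Lipschitz and convex.

*Step 1.* Let $F=S(G)^{1/2m}$, where $S$ is a real polynomial on $\mathbb R^n$ with $\deg S\le2m$ and $\inf S>0$. Assume that $\|F\|_p=\kappa_p$. The functions
$$f=\psi_p(S^{1/2m})-E\psi_p(|g|),\qquad h=\Phi\big(\psi_p(S^{1/2m})\big)-E\Phi\big(\psi_p(|g|)\big)$$
are continuous and have at most logarithmic growth, and $Ef(G)=0$. Suppose that $Eh(G)>0$. Lemma 2.1 then gives $a,v$ for which the polynomial $t\mapsto S(a+tv)$ contradicts Lemma 3.2. So (2) holds for $F$.

*Step 2.* Let $u_j$ be as in Corollary 2.1, and put $F_j=e^{u_j(G)}$ and $c_j=\|F_j\|_p$. Apply Step 1 to suitable multiples of $S_m$, and pass to the uniform limit. We get
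$$X_j:=\psi_p(\kappa_pF_j/c_j)\prec\psi_p(|g|).$$
In particular the $X_j$ are uniformly integrable, and $EX_j=E\psi_p(|g|)$.

*Step 3.* The sequence $c_j$ decreases to some $c\ge0$. A pluripolar subset of $\mathbb R^n$ has Lebesgue measure zero, so $F_j\downarrow F>0$ almost surely. If $c=0$, then almost surely $X_j\to+\infty$ when $p=0$, and $X_j\to0$ when $p<0$. Both are impossible by Step 2. Hence $c>0$, and $X_j\to\psi_p(\kappa_pF/c)$ almost surely and in $L^1$. This shows that $\|F\|_p=c$, and it proves (2).

To obtain (3), normalize $\|F\|_p=\kappa_p$ and apply (2) to the following function:

- $\Phi(x)=e^{qx}$, if $p=0$;
- $\Phi(x)=x^{q/p}$, if $p<0<q$;
- $\Phi(x)=-\log x$, if $p<0=q$;
- $\Phi(x)=-x^{q/p}$, if $p<q<0$.

In each case $\Phi''>0$, and the resulting inequality is $\|F\|_q\le\kappa_q$.

*The case of equality.* If $u=\log|\ell|$ almost everywhere on $\mathbb R^n$, equality clearly holds. Conversely, assume equality in (3), and normalize $u$ as above. By the third remark, $F$ has the law of $|g|$.

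The function $U(z_0,z)=\log|z_0|+u(z/z_0)$ extends to a psh function on $\mathbb C^{n+1}$ with $U(\lambda w)=U(w)+\log|\lambda|$. We claim that $U(0,\theta)\ge0$ for some $\theta\in S^{n-1}$. Otherwise, by upper semicontinuity and compactness, there is $\varepsilon>0$ such that
$$u(x)=\log|x|+U(1/|x|,\,x/|x|)\le\log|x|-\varepsilon$$
for all large $x\in\mathbb R^n$. Then for large $t$,
$$\Pr(F>t)\le\Pr(|G|>e^\varepsilon t)=o\big(\Pr(|g|>t)\big),$$
which is a contradiction.

After a rotation we may assume that $\rho:=U(0,e_1)\ge0$. Fix $x'\in\mathbb R^{n-1}$. The function $(z_0,\zeta)\mapsto U(z_0,\zeta,z_0x')$ is psh and logarithmically homogeneous on $\mathbb C^2$. It takes the finite value $\rho$ at $(0,1)$. The Riesz representation on $\mathbb{CP}^1$ therefore gives
$$u(\zeta,x')=\rho+\int_{\mathbb C}\log|\zeta-z|\,d\mu_{x'}(z),$$
where $\mu_{x'}$ is a probability measure with $\int\log(1+|z|)\,d\mu_{x'}<\infty$. By the last assertion of Lemma 3.1,
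$$Eu(g,x')\ge E\log|g|,$$
with equality only if $\rho=0$ and $\mu_{x'}=\delta_0$. Since $Eu(G)=E\log|g|$, equality holds for almost every $x'$. Thus $u(x)=\log|x_1|$ almost everywhere. Undoing the rotation and the normalization gives $u=\log|\ell|$. ∎

**Proof of Corollary 1.** We may assume that the Banach space is complex, since a real space embeds isometrically in a complexification. The function $u=\frac1d\log|P|$ is upper semicontinuous. It is also the supremum of $\frac1d\log|\Lambda\circ P|$ over linear functionals $\Lambda$ of norm one. So $u\in\mathcal L$, and $\|P(G)\|_r=\|F\|_{dr}^d$.

The inequality in (a) is now (3). If equality holds, then $|P|=|\ell|^d$ on $\mathbb R^n$. Hence $P$ vanishes to order $d$ along $\{\ell=0\}$, and so $P=\ell^dw$.

Part (b) follows from (2) with $p=0$, because $\operatorname{Var}\log|g|=\pi^2/8$.

For (c), normalize $\|F\|_0=\kappa_0$, so that $\|F\|_{dq}\le\kappa_{dq}$. By (2), for $s>0$,
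$$\Pr(F\le s)\le E\log^+\frac{es}F\le E\log^+\frac{es}{|g|}=\int_0^{es}\Pr(|g|<y)\,\frac{dy}y\le e\sqrt{2/\pi}\;s .$$
Take $s=\kappa_{dq}\,\varepsilon^{1/d}$. ∎

**Proof of Corollary 2.** Apply (3) to $u(z)=\log|z|+\varphi([z])$. The variables $|G|$ and $G/|G|$ are independent, so
$$\|F\|_r=\big\||G|\big\|_r\,\|e^\varphi\|_{L^r(\sigma)},\qquad \kappa_r=\big\||G|\big\|_r\,\|x_1\|_{L^r(\sigma)} .$$
The radial factors cancel. The last assertion is the case $p=-\alpha$, $q=0$. ∎

## §4. Proof of Theorem 2

Write $C=C_d(p,q)$. The maximum defining $C$ exists because the space of polynomials in question has finite dimension.

**Proof of (a).** Suppose that $\|P(G)\|_p=1$ and $\|P(G)\|_q>C$. Apply Lemma 2.1 to
$$f=|P|^p-1,\qquad h=|P|^q-C^q .$$
We obtain a polynomial $R(t)=P(a+tv)$ of degree at most $d$ with $\|R(g)\|_p=1$ and $\|R(g)\|_q>C$. This contradicts the definition of $C$. The constant is attained by a polynomial in $x_1$ alone. If $P$ is real, then so is $R$, and the same proof applies. ∎

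**Proof of (b).** Let $C'$ be the maximum of the same ratio over real polynomials of degree at most $d$ with only real zeros, nonzero constants included. It is attained, since these polynomials together with $0$ form a closed cone.

Let $R\in\mathbb C[t]$ have degree at most $d$. On the real line, $|R|^2$ is a constant times a product of factors $(t-a_j)^2+b_j^2$. Expanding the product gives $|R|^2=\sum_kR_k^2$, where each $R_k$ is real, has degree at most $d$ and has only real zeros. We apply Minkowski's inequality with exponent $q/2\ge1$, and its reverse with exponent $p/2\le1$:
$$\|R(g)\|_q^2\le\sum_k\|R_k(g)\|_q^2\le C'^2\sum_k\|R_k(g)\|_p^2\le C'^2\|R(g)\|_p^2 .$$
Hence $C=C'$. ∎

**Proof of (c).** For $d=1$, apply Lemma 3.1 with the convex function $x^{q/p}$. For $d\ge2$ we split two of the zeros of $t^d$. Put
$$R_\varepsilon(t)=t^{d-2}(t^2-\varepsilon^2),\qquad \delta_r(\varepsilon)=\log\frac{\|g^d\|_r}{\|R_\varepsilon(g)\|_r}\quad(r>0).$$
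It suffices to show that $\delta_p(\varepsilon)>\delta_q(\varepsilon)$ for small $\varepsilon>0$.

Fix $r>0$, and put $s=dr$ and $M=E|g|^s$. The function
$$D(y)=\frac{(d-2)|y|^s+|y-1|^s+|y+1|^s}d-|y^{d-2}(y^2-1)|^r$$
is continuous. It is nonnegative by the inequality between the arithmetic and geometric means. A Taylor expansion gives $D(y)\sim rs|y|^{s-2}$ as $|y|\to\infty$. We also have
$$E|g\pm\varepsilon|^s=e^{-\varepsilon^2/2}E\big[|g|^s\cosh(\varepsilon g)\big]=M\Big(1+\frac s2\varepsilon^2+O(\varepsilon^4)\Big).$$
Consequently
$$E|R_\varepsilon(g)|^r=M\big(1+r\varepsilon^2+O(\varepsilon^4)\big)-I(\varepsilon),$$
where
$$I(\varepsilon)=\varepsilon^sED(g/\varepsilon)=\frac{\varepsilon^{1+s}}{\sqrt{2\pi}}\int_{\mathbb R}D(y)\,e^{-\varepsilon^2y^2/2}\,dy .$$
There are three cases as $\varepsilon\to0$.

*Case 1: $s<1$.* Then $0<\int D<\infty$, so $\delta_r(\varepsilon)\asymp\varepsilon^{1+dr}$.

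*Case 2: $s=1$.* Then $D(y)\sim r/|y|$, so $\delta_r(\varepsilon)\asymp\varepsilon^2\log(1/\varepsilon)$.

*Case 3: $s>1$.* The range $|y|\le1$ contributes $O(\varepsilon^{1+s})$ to $I(\varepsilon)$. On the remaining range, dominated convergence gives
$$I(\varepsilon)\sim rs\,\varepsilon^2E|g|^{s-2}=\frac{rsM}{s-1}\,\varepsilon^2 .$$
Hence $\delta_r(\varepsilon)\sim\varepsilon^2/(dr-1)$.

In every combination of these cases, $p<q$ implies $\delta_p(\varepsilon)>\delta_q(\varepsilon)$ for small $\varepsilon$. Therefore
$$C_d(p,q)\ge\frac{\|R_\varepsilon(g)\|_q}{\|R_\varepsilon(g)\|_p}>\frac{\|g^d\|_q}{\|g^d\|_p}=\left(\frac{\kappa_{dq}}{\kappa_{dp}}\right)^d. \qquad ∎$$
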